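\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}

\title{One Closed Testing Procedure is Nearly Uniformly Most Powerful for Controlling False Discovery Proportions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Admissible methods for simultaneous control of false discovery proportions are closed testing procedures, but admissibility does not say which of these to use. We compute the exact power envelope of all methods that treat the hypotheses symmetrically and are nonincreasing in the $p$-values. Under positive regression dependence (PRDS), no such method at level $\alpha$ finds, in any data set and any set of hypotheses, more than $r$ true discoveries beyond those found by Simes-based closed testing at level $\alpha(r+2)/(r+1)$. This holds for every integer $r\ge0$ and any number of hypotheses, and the constant is sharp. The key is a new inequality, which gives the largest probability under PRDS that all ordered $p$-values lie below given thresholds as a ratio of two volumes. Under independence, one procedure comes within $O(\sqrt{v\log\log v})$ discoveries of all such methods that ignore the sizes of large $p$-values, where $v$ is its own bound on the number of false discoveries. No procedure achieves a smaller order. Under arbitrary dependence no procedure comes close to the envelope. We also prove that Holm's procedure and Simes-based closed testing are admissible for every fixed family, under arbitrary dependence and PRDS respectively.
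\end{abstract}

\section{Introduction}

Closed testing (Marcus et al., 1976) turns tests of intersection hypotheses into confidence bounds for the false discovery proportion (FDP) that hold simultaneously over all sets of hypotheses (Genovese and Wasserman, 2006; Goeman and Solari, 2011). Goeman, Hemerik and Solari (2021) proved that nothing else needs to be considered: any method that controls a tail probability of the FDP is matched or improved by a closed testing procedure. This line of work has since been extended to the false discovery rate (Xu et al., 2025), and complete classes have been found for methods based on $e$-values (Sun and Wang, 2026; Clerico et al., 2026).

These results do not tell a user what to do. Almost any local tests that exhaust their level are admissible, so the complete class is enormous. Many procedures have been proposed from it (Goeman et al., 2019; Blanchard et al., 2020; Katsevich and Ramdas, 2020; Meah et al., 2024), and they have been compared with each other by simulation or through consistency properties. Such comparisons cannot exclude that a much better procedure has yet to be found. The issue is pressing for closed testing with the test of Simes (1986), which is valid under PRDS and underlies all-resolutions inference in neuroimaging (Rosenblatt et al., 2018). Its relative, the Benjamini--Hochberg procedure, was recently improved substantially under the same assumption (Goeman, 2026). In this paper we ask how many true discoveries any valid method can report, and whether one procedure can report nearly that many in all data sets at once.

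\section{Overview and main results}

We call a procedure regular if it does not depend on the labels of the hypotheses and never reports less when a $p$-value decreases. The \emph{power envelope} is the largest number of true discoveries that a valid regular procedure can report for given data and a given set. The procedure attaining it may be tailored to those data and that set.

The envelope turns out to be governed by a single quantity: the largest probability, under the null, that \emph{all} ordered $p$-values lie below given thresholds. Our first result, in Section \ref{sec ineq}, determines this probability under PRDS, together with a least favourable distribution. Section \ref{sec env} derives the envelope from it.

The central result is in Section \ref{sec simes}. Under PRDS, Simes-based closed testing is uniformly most powerful up to a sharp trade-off between level and number of discoveries. For example, no regular method at level $5\%$ ever finds more than nine true discoveries beyond those found by the Simes procedure at level $5.5\%$, however many hypotheses there are. Section \ref{sec other} gives the corresponding result under independence, and shows that there is none under arbitrary dependence. Section \ref{sec adm} treats admissibility for a fixed family of hypotheses. It confirms a conjecture of Goeman et al.\ (2021) about Holm's procedure.

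The closest earlier result is that of Vovk, Wang and Wang (2022). They showed that under arbitrary dependence the Simes function, itself invalid there, is the minimum of all symmetric $p$-merging functions. Our envelope extends their idea to other models and to FDP bounds, but their least favourable distribution is not PRDS. Known inequalities under positive dependence (Sarkar, 1998; Benjamini and Yekutieli, 2001; Li et al., 2026) concern the event that \emph{at least one} ordered $p$-value is below its threshold. Lehmann et al.\ (2005) proved maximin properties of stepwise familywise error rate (FWER) procedures within a monotone class. Our comparisons, in contrast, hold for each data set separately.

\section{Inference on false discovery proportions from $p$-values}\label{sec setup}

Let $I=\{1,\dots,m\}$ index the hypotheses, and fix $0<\alpha\le1/2$. We observe $\bp\in[0,1]^m$. For $i$ in the unknown set $I_0$ of true hypotheses, $\Pb(\bp_i\le t)\le t$ for all $t\in[0,1]$. The other marginal distributions are unrestricted. Random quantities are set in boldface, and all proofs are in the Appendix. We consider three models:
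\begin{enumerate}
\item \emph{arbitrary dependence}, with no further assumption;
\item \emph{PRDS} (Benjamini and Yekutieli, 2001): for every $i\in I_0$, the conditional distribution of $\bp$ given $\bp_i=s$ has a version that is stochastically nondecreasing in $s$;
\item \emph{independence} of all $p$-values.
\end{enumerate}
Each model is preserved if we drop the false hypotheses, or add false hypotheses with constant $p$-values. For $p\in[0,1]^m$ and $V\subseteq I$, we write $p_V=(p_i)_{i\in V}$, $p_{(k:V)}$ for the $k$th smallest entry of $p_V$, and $N_V(t)=|\{i\in V\colon p_i\le t\}|$.

A \emph{procedure} is a measurable function $d(p,S)$ with values in $\{0,\dots,|S|\}$. It is \emph{valid} in a model if, throughout that model,
\[
\Pb\big(d(\bp,S)\le|S\setminus I_0|\text{ for all }S\subseteq I\big)\ge1-\alpha.
\]
This is the true discovery guarantee of Goeman et al.\ (2021), and $1-d(\bp,S)/|S|$ is the corresponding bound on the FDP. Given level $\alpha$ local tests $\phi_V(p_V)\in\{0,1\}$, with $\phi_\emptyset=0$, the closed testing procedure
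\begin{equation}\label{eq ct}
d_\phi(p,S)=\min\{|S\setminus V|\colon V\subseteq I,\ \phi_V(p_V)=0\}
\end{equation}
is valid, since it makes no error when $\phi_{I_0}=0$. The Simes test at level $\beta$ rejects $V$ if $p_{(k:V)}\le k\beta/|V|$ for some $k$. It is valid under PRDS (Benjamini and Yekutieli, 2001), and has size exactly $\beta$ for independent uniforms (Simes, 1986). We write $s_\beta(p,S)$ for the resulting procedure (\ref{eq ct}).

For a permutation $\pi$ of $I$, define $\pi p$ by $(\pi p)_{\pi(i)}=p_i$. We call $d$ \emph{symmetric} if always $d(\pi p,\pi S)=d(p,S)$, \emph{responsive} if it is nonincreasing in every $p_i$, and \emph{regular} if it is both. Closed testing is regular whenever its local tests are symmetric, nonincreasing, and the same for sets of the same size. This includes the Bonferroni, Simes, Fisher and higher criticism tests. Some restriction is needed for pointwise comparisons, because an unrestricted procedure can spend its error budget on one prespecified value of $p$. We will also give results that do not use symmetry.

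\section{A sharp inequality for positively dependent $p$-values}\label{sec ineq}

For thresholds $b_1\le\dots\le b_n$, let
\[
G(b)=\{x\in[0,\infty)^n\colon x_{(k)}\le b_k\text{ for all }k=1,\dots,n\}.
\]
Let $\vol(b_1,\dots,b_n)$ be the volume of $G(b)$, with the value 1 if $n=0$. For $b_n\le1$, define
\[
\Psi(b)=\sup\Pb\big(\bp\in G(b)\big),
\]
where the supremum is over the model with $n$ hypotheses, all true. We extend $\Psi$ to unsorted vectors by sorting them, and give it the value 1 on the empty vector. Clearly $\Psi$ is nondecreasing, and it vanishes if $b_1=0$.

Under independence $\Psi(b)=\vol(b_1,\dots,b_n)$, attained by independent uniforms. Under arbitrary dependence $\Psi(b)$ equals $\beta=\min_k nb_k/k$. The upper bound is Markov's inequality. It is attained by taking a random permutation of $(\beta/n,2\beta/n,\dots,\beta)$ with probability $\beta$, and $(1,\dots,1)$ otherwise (Vovk et al., 2022). The PRDS model lies between these two.

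\begin{theorem}\label{thm ineq}
Under PRDS, for all $0<b_1\le\dots\le b_n\le1$,
\[
\Psi(b)=\frac{\vol(b_1,b_2,\dots,b_n)}{\vol(b_2,\dots,b_n)}.
\]
The supremum is attained by an exchangeable distribution with uniform marginals.
\end{theorem}

The least favourable distribution is uniform on $G(b)$, with as much mass there as the marginals allow. This part alone is not PRDS. The remaining mass is placed on cubes $(b_k,1]^n$, in a way that restores both uniformity of the marginals and PRDS. For the upper bound we construct $n$ statistics of expectation at most 1, whose sum is at least $n/\Psi(b)$ almost surely on $G(b)$.

For linear thresholds the volumes are classical (see Stanley and Pitman, 2002). Write
\[
c_r=\frac{r+2}{r+1},\qquad r=0,1,2,\dots.
\]

\begin{corollary}\label{cor line}
Under PRDS, if $b_k=(k+r)\delta$ with $0<\delta\le1/(n+r)$, then $\Psi(b)=(n+r+1)\delta/c_r$.
\end{corollary}

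Take $r=0$ and $\delta=\beta/n$. Simes' inequality says that some ordered $p$-value is below the line $k\beta/n$ with probability at most $\beta$. By Corollary \ref{cor line}, all of them can be below it with probability $\beta(n+1)/(2n)$. The two events are thus within a factor of two of each other in worst-case probability, and this is what makes the Simes test hard to beat.

\section{The power envelope}\label{sec env}

In each of the three models, define
\begin{equation}\label{eq env}
D(p,S)=\min\{|S\setminus V|\colon V\subseteq I,\ \Psi(p_V)>\alpha\}.
\end{equation}
This has the form of a closed testing procedure, although it is not valid in general.

\begin{theorem}\label{thm env}
Fix one of the three models, $p\in[0,1]^m$ and $S\subseteq I$.
\begin{enumerate}
\item The maximum of $d(p,S)$ over all valid regular procedures is $D(p,S)$. It is attained by a closed testing procedure.
\item If $d$ is valid and responsive and $\Psi(p_V)>0$, then $d(\pi p,\pi S)>|S\setminus V|$ for at most a proportion $\alpha/\Psi(p_V)$ of the permutations $\pi$.
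\end{enumerate}
\end{theorem}

An upper bound on $D$ therefore applies to every regular method, known or not. A lower bound on $D$ exhibits a method that does that well. The second part limits what can be gained by giving up symmetry, for instance by weighting the hypotheses.

\section{Simes-based closed testing is nearly uniformly most powerful}\label{sec simes}

Throughout this section the model is PRDS.

\begin{theorem}\label{thm main}
Let $r\ge0$ be an integer. Every regular procedure $d$ that is valid at level $\alpha$ satisfies
\begin{equation}\label{eq main}
d(p,S)\le s_{c_r\alpha}(p,S)+r\qquad\text{for all }p\in[0,1]^m\text{ and all }S\subseteq I.
\end{equation}
If $c_r$ is replaced by any smaller constant, this fails for all large $m$.

If $d$ is valid and responsive, but not necessarily symmetric, then for all $\beta>0$, $p$ and $S$ we have $d(\pi p,\pi S)>s_\beta(p,S)+r$ for at most a proportion $c_r\alpha/\beta$ of the permutations $\pi$.
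\end{theorem}

For $r=0$, the Simes procedure at level $2\alpha$ dominates every regular procedure at level $\alpha$. The same then holds for FWER control: whatever a regular method rejects at level $\alpha$, the procedure of Hommel (1988) rejects at level $2\alpha$. As $r$ grows the factor tends to 1, at a cost that does not depend on $m$. Inequality (\ref{eq main}) carries over to any weaker dependence assumption, because weakening the assumption only removes competitors.

We can also compare at the same level, provided that not almost all $p$-values are small.

\begin{theorem}\label{thm same}
Suppose that a proportion $\zeta>0$ of the entries of $p$ exceeds $2\alpha$. Let $v=|S|-s_\alpha(p,S)$ be the Simes bound on the number of false discoveries in $S$. Then
\[
D(p,S)\le s_\alpha(p,S)+2\sqrt{v/\zeta}+3/\zeta.
\]
For $\alpha<1/2$ there are examples with $v$ arbitrarily large and $\zeta$ arbitrarily close to 1 in which $D(p,S)\ge s_\alpha(p,S)+\sqrt v/6$.
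\end{theorem}

For $\zeta$ bounded away from zero, no regular method can therefore lower the Simes bound on the FDP of $S$ by more than $O(|S|^{-1/2})$, uniformly in the data and in $m$.

One further invariance makes the optimality exact. Call a family of tests, one for each number of $p$-values, \emph{replication invariant} if its decision does not change when every $p$-value is repeated the same number of times. In imaging, this says that splitting every voxel into identical subvoxels has no effect. The Simes test has this property.

\begin{corollary}\label{cor rep}
A replication invariant family of symmetric nonincreasing tests that has level $\alpha$ under PRDS rejects only if the Simes test at level $\alpha$ rejects. Closed testing with such local tests is therefore dominated by $s_\alpha$.
\end{corollary}

\section{Independence and arbitrary dependence}\label{sec other}

Under independence the role of the Simes test is taken over by a test with an iterated logarithm boundary. For $j\ge0$ and $k\ge1$, let
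\[
A_j=(1+2^j)\log\frac{(j+1)(j+2)}{\alpha},\qquad l_k=\max_{j\ge0}\frac{k-A_j}{1+2^{-j}}.
\]
Let $d^*$ be the closed testing procedure whose local test rejects $V$ if $p_{(k:V)}\le l_k/|V|$ for some $k$. It can be computed in quadratic time by Lemma 6 of Goeman et al.\ (2021). The test combines linear boundaries, of the kind used by Katsevich and Ramdas (2020), and is close to the envelope that Meah et al.\ (2024) obtained from Wellner's inequality. What is new here is the optimality.

For $0<\lambda<1$, call a procedure \emph{$\lambda$-truncated} if its output does not change when all $p$-values above $\lambda$ are replaced by 1. Such a procedure may still count these $p$-values.

\begin{theorem}\label{thm ind}
Under independence $d^*$ is valid. Let $d$ be any valid, regular, $\lambda$-truncated procedure. Then, for all $p$ and $S$ with $v=|S|-d^*(p,S)\ge1$,
\[
d(p,S)\le d^*(p,S)+\frac{17}{1-\lambda}\sqrt{v\log\frac{(2+\log_2v)^2}{\alpha}}.
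\]
\end{theorem}

If $v=0$, then $d\le d^*$ trivially. We have not optimized the constant. The next result shows that the order is best possible, that the truncation cannot simply be dropped, and that nothing similar holds under arbitrary dependence. The procedures $d_m$ in it are arbitrary and need not be regular.

\begin{prop}\label{prop lower}
For each $m$, let $d_m$ be a valid procedure for $m$ hypotheses.
\begin{enumerate}
\item Under independence, fix $\lambda$. Suppose that $d(p,S)\le d_m(p,S)+g(|S|)$ for all $m$, $p$, $S$ and all valid, regular, $\lambda$-truncated $d$. Then $\limsup_{k\to\infty} g(k)/\sqrt{2k\log\log k}\ge1$.
\item Under independence, there is a $\delta>0$ such that, for all large $m$, some $p$ has $d_m(p,I)=0$ and $D(p,I)\ge\delta m$.
\item Under arbitrary dependence, let $0<\epsilon<1$ and $k\ge1$. For all large $m$ there are $p$ and $S$ with $|S|\ge k$, $d_m(p,S)=0$ and $D(p,S)\ge(1-\epsilon)|S|$.
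\end{enumerate}
\end{prop}

\section{Admissibility for a fixed family}\label{sec adm}

Goeman et al.\ (2021) characterized admissibility for stacks of procedures that are defined for all families at once. They left the relation with admissibility for one fixed family open, and expected that Holm's procedure cannot be improved under arbitrary dependence. Clerico et al.\ (2026) treat fixed families in an $e$-value model. For $p$-values we have the following result, in which competitors are not required to be regular.

A valid procedure $d$ is \emph{admissible} if every valid $d'\ge d$ equals $d$. Pointwise and almost sure comparisons agree in our models, since any $p$ can be an atom. A local test is admissible if no point can be added to its rejection region without exceeding level $\alpha$.

\begin{theorem}\label{thm adm}
Assume arbitrary dependence or PRDS, and fix $I$. Suppose that for each nonempty $V$ the local test $\phi_V(p_V)$ is admissible, nonincreasing, and rejects if $p_V$ has a zero entry. Then $d_\phi$ is admissible. In particular, closed testing with Bonferroni tests, which is Holm's procedure, is admissible under arbitrary dependence, and $s_\alpha$ is admissible under PRDS.
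\end{theorem}

An optimality property of Holm's procedure within a restricted class of FWER methods was given by Gordon (2011). The local improvement constructed by Goeman et al.\ (2021, Appendix B) does not conflict with Theorem \ref{thm adm}, since it uses a known upper bound on the power of the tests.

\section{Discussion}

Completeness of closed testing reduces the design of a method to the choice of local tests. We have shown that, for regular methods under the two standard dependence assumptions, little is left of that choice. Under PRDS the Simes procedure cannot be uniformly improved at all, and a regular method that gives up power elsewhere can gain only the amounts in Theorems \ref{thm main} and \ref{thm same}. Under independence $d^*$ is nearly optimal among truncated methods. Only under arbitrary dependence does the choice of local test matter to first order.

These conclusions concern large sets and large counts. Differences of a few discoveries, or of order $\sqrt v$, can decide whether a weak signal is detected at all, so there is still room for tests tuned to that purpose. Larger gains must come from information that our setting excludes, such as prior weights, a parametric alternative, or knowledge of the joint distribution as used by permutation methods.

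Under PRDS our lower bounds show that the results are sharp for the Simes procedure. We have not determined whether another valid procedure can come closer to the envelope than order $\sqrt v$. We also do not know the value of $\Psi$ under the weaker form of PRDS that conditions on $\bp_i\le s$.

\appendix

\section{Proofs of the theorems, propositions and lemmas}

\subsection*{Proof of Theorem \ref{thm ineq}}

\paragraph{Reductions for the upper bound.}
Let $\bp$ be PRDS with $n$ true hypotheses, and let $F_i$ be the distribution function of $\bp_i$. With independent uniforms $\boldsymbol\xi_i$, put $\bu_i=F_i(\bp_i-)+\boldsymbol\xi_i\{F_i(\bp_i)-F_i(\bp_i-)\}$. Then $\bu_i$ is uniform and $\bu_i\le\bp_i$. Each $\bu_j$ is nondecreasing in $\bp_j$, and conditioning $\bu_{-i}$ on $\bu_i=s$ amounts to conditioning on $\bp_i=F_i^{-1}(s)$. So $\bu$ is PRDS, and we may assume that $\bp$ has uniform marginals. The volumes are continuous in $b$, so we may also assume $b_1<\dots<b_n$. The argument does not use $b_n\le1$.

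\paragraph{Step 1: a convexity property.}
Let $H_n=1$ and, for $l=n-1,\dots,0$,
\[
H_l(t)=\int_t^{b_{l+1}}H_{l+1}(u)\,du,\qquad 0\le t\le b_{l+1}.
\]
Then $n!\,H_0(0)=\vol(b_1,\dots,b_n)$ and $(n-1)!\,H_1(0)=\vol(b_2,\dots,b_n)$. Set $h_n=g_n=0$. For $l<n$ and $0\le t<b_{l+1}$, define
\[
h_l=H_{l+1}/H_l,\qquad g_l=h_l-h_{l+1},\qquad e_l=g_l-g_{l+1}.
\]
We have to prove that $\Pb(\bp\in G(b))\le n/h_0(0)$.

We first show by downward induction that $e_l>0$. We have $e_{n-1}(t)=1/(b_n-t)>0$. Differentiation gives $h_l'=h_lg_l$, and hence $g_l'=g_l^2+h_{l+1}e_l$. For $l\le n-2$ it follows that
\[
e_l'=(g_l+g_{l+1}+h_{l+1})\,e_l-h_{l+2}\,e_{l+1}\le a_le_l,
\]
where $a_l=g_l+g_{l+1}+h_{l+1}$ is continuous on $[0,b_{l+1})$. So $e_l(t)\exp(-\int_0^ta_l)$ is nonincreasing. As $t\uparrow b_{l+1}$, $h_l$ tends to infinity while $h_{l+1}$ and $h_{l+2}$ stay bounded. Thus $e_l=h_l-2h_{l+1}+h_{l+2}$ is positive near $b_{l+1}$, and therefore on all of $[0,b_{l+1})$.

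Put $g_l(t)=\infty$ for $t\ge b_{l+1}$. We have shown that, for every $t$, $g_l(t)$ is nonnegative and nonincreasing in $l\in\{0,\dots,n-1\}$.

\paragraph{Step 2: statistics with expectation at most 1.}
For a vector $y$, let $M_y(t)=|\{j\colon y_j<t\}|$. For $y\in[0,1]^{n-1}$, define
\[
F(s\mid y)=1-\exp\Big(-\int_0^sg_{M_y(t)}(t)\,dt\Big),
\]
with $F(s\mid y)=0$ for $s\le0$. By Step 1, $F$ takes values in $[0,1]$ and is nondecreasing in $s$ and in every $y_j$. Let
\[
f(s\mid y)=\liminf_{k\to\infty}k\{F(s\mid y)-F(s-1/k\mid y)\}\ge0.
\]
Fix $i$, and let $a(s)=\E\{F(s\mid\bp_{-i})\mid\bp_i=s\}$, with $a(s)=0$ for $s\le0$. For $0<\eta<1$, PRDS gives $\E\{F(s-\eta\mid\bp_{-i})\mid\bp_i=s\}\ge a(s-\eta)$ for almost all $s$. Since $\bp_i$ is uniform,
\[
\E\{F(\bp_i\mid\bp_{-i})-F(\bp_i-\eta\mid\bp_{-i})\}\le\int_0^1\{a(s)-a(s-\eta)\}\,ds=\int_{1-\eta}^1a(s)\,ds\le\eta.
\]
By Fatou's lemma, $\E f(\bp_i\mid\bp_{-i})\le1$.

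\paragraph{Step 3: their sum on $G(b)$.}
Let $0=x_0<x_1\le\dots\le x_n\le1$ with $x_k<b_k$ for all $k$, and write $x=(x_1,\dots,x_n)$. For $s\le x_n$ put $w(s)=\exp(-\int_0^sg_{M_x(t)}(t)\,dt)$. On $(x_l,x_{l+1}]$ the integrand equals $g_l$, which is bounded and continuous there. For $t\le x_k$ we have $M_{x_{-k}}(t)=M_x(t)\le k-1$. Hence
\[
f(x_k\mid x_{-k})=g_{M_x(x_k)}(x_k)\,w(x_k)\ge g_{k-1}(x_k)\,w(x_k).
\]
Because $h_{k-1}'=h_{k-1}g_{k-1}$, the product $h_{k-1}w$ is constant on $[x_{k-1},x_k]$. The right-hand side above therefore equals $h_{k-1}(x_{k-1})w(x_{k-1})-h_k(x_k)w(x_k)$. Summing over $k$ gives
\[
\sum_{k=1}^nf(x_k\mid x_{-k})\ge h_0(0).
\]
The sum is symmetric in $x$, and almost surely no $\bp_i$ lies in $\{0,b_1,\dots,b_n\}$. With Step 2 we conclude that $h_0(0)\,\Pb(\bp\in G(b))\le n$.

\paragraph{Attainment.}
Now let $0<b_1\le\dots\le b_n\le1$, and write $G=G(b)$ and $G_0=G(b_2,\dots,b_n)$. For $y\in[0,1]^{n-1}$, let $n_k(y)=|\{j\colon y_j\le b_k\}|$. Then $y\in G_0$ if and only if $n_k(y)\ge k-1$ for all $k$. For $y\in G_0$ let $K(y)$ be the smallest $k$ with $n_k(y)=k-1$, which exists since $n_n(y)=n-1$. Counting the coordinates below each $b_k$ shows that
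\begin{equation}\label{eq section}
(s,y)\in G\quad\Longleftrightarrow\quad y\in G_0\text{ and }s\le b_{K(y)}.
\end{equation}
Let $\mathbf y$ be uniform on $G_0$ and $q_k=\Pb(K(\mathbf y)=k)$. Define the exchangeable measure
\[
Q=\frac{\text{Lebesgue measure on }G}{\vol(b_2,\dots,b_n)}+\sum_{k\colon b_k<1}q_k(1-b_k)\,\mathrm{Unif}\big((b_k,1]^n\big).
\]
For $q_k>0$, let $\mu_k$ be the law of $\mathbf y$ given $K(\mathbf y)=k$. Let $\nu_k$ be uniform on $(b_k,1]^{n-1}$. By (\ref{eq section}), $Q$ is a probability measure whose first coordinate is uniform. Given that this coordinate is $s$, the others have law
\[
\sum_{k\colon b_k\ge s}q_k\mu_k+\sum_{k\colon b_k<s}q_k\nu_k.
\]
So $Q$ is PRDS if $\mu_k$ is stochastically smaller than $\nu_k$ whenever $b_k<1$.

To see this, condition on $K(\mathbf y)=k$, on the set $J=\{j\colon\mathbf y_j>b_k\}$, and on the coordinates outside $J$. The only constraints left on $\mathbf y_J$ are $n_l(\mathbf y)\ge l-1$ for $l>k$. Hence $\mathbf y_J$ is uniform on a decreasing subset of $(b_k,1]^J$. By the inequality of Harris (1960), that nondecreasing functions of independent variables are nonnegatively correlated, $\mathbf y_J$ is stochastically smaller than a uniform vector on $(b_k,1]^J$. The coordinates outside $J$ are at most $b_k$. This proves the ordering. Finally, $Q(G)\ge\vol(b_1,\dots,b_n)/\vol(b_2,\dots,b_n)$ by construction. \qed

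\subsection*{Proof of Corollary \ref{cor line}}

For $b_k=k+r$, the functions
\[
H_l(t)=\frac{(l+r+1-t)(n+r+1-t)^{n-l-1}}{(n-l)!}
\]
satisfy $H_n=1$, $H_l'=-H_{l+1}$ and $H_l(b_{l+1})=0$, so they are those of Step 1. The ratio of the volumes is $nH_0(0)/H_1(0)=(n+r+1)/c_r$. It is homogeneous of degree one in $b$. \qed

\subsection*{Proof of Theorem \ref{thm env}}

We start with part 2, which is trivial for $V=\emptyset$. Let $V=\{i_1,\dots,i_n\}$ with $p_{i_1}\le\dots\le p_{i_n}$. By Section \ref{sec ineq}, $\Psi(p_V)$ is attained by an exchangeable vector $\bu$. Define $\bx$ by $\bx_{i_k}=\bu_{(k)}$, and $\bx_i=p_i$ for $i\notin V$. Let $\boldsymbol\pi$ be a uniform random permutation, independent of $\bu$.

Condition on the restriction of $\boldsymbol\pi$ to $I\setminus V$. Then $\boldsymbol\pi\bx$ has the law of $\bu$ on the fixed set $\boldsymbol\pi V$ and is constant elsewhere. It therefore belongs to the model, with $I_0=\boldsymbol\pi V$. By validity, $\Pb(d(\boldsymbol\pi\bx,\boldsymbol\pi S)>|S\setminus V|)\le\alpha$. The event $\bx\le p$ has probability $\Psi(p_V)$ and is independent of $\boldsymbol\pi$. On this event $d(\boldsymbol\pi\bx,\boldsymbol\pi S)\ge d(\boldsymbol\pi p,\boldsymbol\pi S)$. Hence
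\[
\Psi(p_V)\,\Pb\big(d(\boldsymbol\pi p,\boldsymbol\pi S)>|S\setminus V|\big)\le\alpha,
\]
which is part 2. If $d$ is symmetric, the last probability is 0 or 1. So $d(p,S)\le|S\setminus V|$ whenever $\Psi(p_V)>\alpha$, that is, $d(p,S)\le D(p,S)$.

For attainment we may assume $D(p,S)\ge1$. Put $w=|S|-D(p,S)+1$. For $w\le n\le m$, let $V_n$ consist of $w$ indices with the largest $p$-values in $S$, and $n-w$ indices with the largest $p$-values among the remaining $m-w$. Any $V$ with $|V|=n$ and $|S\cap V|\ge w$ satisfies
\[
N_V(t)\ge\max\big\{0,\ w-|S|+N_S(t),\ n-m+N_I(t)\big\}.
\]
For $V_n$ this is an equality. The third term is attained if one of the $n-w$ added $p$-values is at most $t$, and one of the first two is attained otherwise. Hence $p_{(k:V)}\le p_{(k:V_n)}$ for all $k$.

For data $x$, let $\phi_V$ reject if $n=|V|\ge w$ and $x_{(k:V)}\le p_{(k:V_n)}$ for all $k$. Its size is $\Psi(p_{V_n})$, which is at most $\alpha$ because $|S\setminus V_n|<D(p,S)$. The procedure $d_\phi$ is thus valid and regular. At $x=p$, every $V$ with $|S\setminus V|<D(p,S)$ is rejected, so $d_\phi(p,S)\ge D(p,S)$. \qed

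\subsection*{Proof of Theorem \ref{thm main}}

Choose $V$ that is not rejected by the Simes test at level $\beta$ and has $|S\setminus V|=s_\beta(p,S)$. Let $n=|V|$. If $n\le r$, then $|S|\le s_\beta(p,S)+r$ and there is nothing to prove. Otherwise, remove from $V$ the $r$ indices with the smallest $p$-values, and call the result $W$. Then $|S\setminus W|\le s_\beta(p,S)+r$ and $p_{(k:W)}>(k+r)\beta/n$ for all $k$. By Corollary \ref{cor line},
\[
\Psi(p_W)\ge\frac{n+1}{n}\,\frac{\beta}{c_r}>\frac{\beta}{c_r}.
\]
Part 1 of Theorem \ref{thm env}, with $\beta=c_r\alpha$, gives (\ref{eq main}). Part 2 gives the statement about permutations.

For sharpness, let $0<c<c_r$ and choose $c\alpha<\beta<c_r\alpha$. Let $m>r$ be so large that $(1+1/m)\beta\le c_r\alpha$, and take $p_k=k\beta/m$. Then $s_{c\alpha}(p,I)=0$. If $|I\setminus V|=j\le r$, then $p_{(k:V)}\le(k+j)\beta/m$. By Corollary \ref{cor line} and $c_j\ge c_r$, we have $\Psi(p_V)\le(1+1/m)\beta/c_j\le\alpha$. So $D(p,I)\ge r+1$, and by Theorem \ref{thm env} some valid regular procedure attains this. \qed

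\subsection*{Proof of Corollary \ref{cor rep}}

Suppose that the family rejects $x\in[0,1]^n$ and that the Simes test does not. Then $x_{(k)}\ge k\beta/n$ for all $k$ and some $\beta>\alpha$. Let $x^K$ repeat every entry $K$ times. The family rejects $x^K$, and hence every vector with smaller order statistics, so $\Psi(x^K)\le\alpha$. However, for every $r$,
\[
x^K_{(j)}\ge\lceil j/K\rceil\frac\beta n\ge\frac{(j+r)\beta}{n(K+r)}.
\]
By Corollary \ref{cor line}, $\Psi(x^K)\ge\beta K/\{(K+r)c_r\}$. This exceeds $\alpha$ if first $r$ and then $K$ is large, a contradiction. \qed

\subsection*{Two lemmas}

\begin{lemma}\label{lem thin}
Let $V,S\subseteq I$, $\lambda,\delta\in(0,1)$ and $a\ge0$. There is a $W\subseteq V$ such that
\begin{gather*}
N_W(t)\le\{(1-\delta)N_V(t)-a\}_+\quad\text{for }t\le\lambda,\\
|W|\ge|V|-\delta N_V(\lambda)-2a-2,\qquad|S\setminus W|\le|S\setminus V|+\delta|S\cap V|+a+1.
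\end{gather*}
\end{lemma}

\begin{proof}
Let $f(k)=\lfloor\{(1-\delta)k-a\}_+\rfloor$, whose increments are 0 or 1. Separately in $V\cap S$ and in $V\setminus S$, list the indices with $p_i\le\lambda$ by increasing $p$-value, and delete the $k$th if $f(k)=f(k-1)$. Of the first $k$ indices in a list, $f(k)$ remain. The first claim follows from $f(k)+f(k')\le\{(1-\delta)(k+k')-a\}_+$. The other two follow from $k-f(k)\le\delta k+a+1$.
\end{proof}

\begin{lemma}\label{lem cross}
Let $\mathbf N(t)$ count how many of $n$ independent uniforms $\bu_i$ are at most $t$. For $0<\rho<1$ and positive reals $r$, $A$ and $\epsilon$,
\begin{align}
\Pb\big(\mathbf N(t)\le(n+r)\rho t-r\text{ for some }t\in[0,1)\big)&\le\rho^r,\label{eq down}\\
\Pb\big(\mathbf N(t)>A+(1+\epsilon)nt\text{ for some }t\in[0,1]\big)&\le e^{-A\epsilon/(1+\epsilon)}.\label{eq up}
\end{align}
\end{lemma}

\begin{proof}
The process
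\[
\mathbf Z(t)=\prod_{i=1}^n\Big\{\rho+(1-\rho)\frac{1\{\bu_i>t\}}{1-t}\Big\}=\rho^{\mathbf N(t)}\Big(\frac{1-\rho t}{1-t}\Big)^{n-\mathbf N(t)}
\]
is a nonnegative martingale with mean 1. If $\mathbf N(t)\le(n+r)\rho t-r$, then
\[
\log\mathbf Z(t)\ge-r\log\rho+(n+r)\Big\{\rho t\log\rho+(1-\rho t)\log\frac{1-\rho t}{1-t}\Big\}\ge-r\log\rho,
\]
since the term in braces is a Kullback--Leibler divergence. Ville's maximal inequality gives (\ref{eq down}).

In (\ref{eq up}) we may assume $A<n$. Take $r=\epsilon n$ and $1-\rho=A/\{(1+\epsilon)n\}$. On the event in (\ref{eq up}), some $t\in(0,1)$ has $\mathbf N(t-)>A+(1+\epsilon)nt$. The number of $1-\bu_i$ that are at most $1-t$ is then less than $n-A-(1+\epsilon)nt\le(n+r)\rho(1-t)-r$. By (\ref{eq down}), this has probability at most $\rho^{\epsilon n}\le e^{-A\epsilon/(1+\epsilon)}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm same}}

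The Simes test at level $\beta$ fails to reject $V$ if and only if $N_V(t)<|V|t/\beta$ whenever $N_V(t)>0$. This condition is automatic for $t>\beta$.

We may assume $v\ge1$. Choose $V$ that is not rejected at level $\alpha$ and has $|S\cap V|=v$. Adding indices with $p_i>2\alpha$ cannot cause a rejection, so we may assume that $V$ contains all of them. Then $n=|V|\ge v$ and $N_V(2\alpha)\le(1-\zeta)n$. Put
\[
r+1=\lceil\sqrt{v/\zeta}\rceil,\qquad\epsilon=\frac1{r+1},\qquad\beta=(1+\epsilon)\alpha=c_r\alpha,\qquad\delta=\frac{\epsilon+2/v}{\zeta},
\]
so that $\delta v\le\sqrt{v/\zeta}+2/\zeta$. If $\delta\ge1$, the claim follows from $D(p,S)\le s_\alpha(p,S)+v$.

Otherwise, apply Lemma \ref{lem thin} with $\lambda=2\alpha$ and $a=0$. It gives
\[
|W|\ge n\{1-\delta(1-\zeta)-2/v\}=n(1-\delta+\epsilon)\ge(1-\delta)(1+\epsilon)n.
\]
For $t\le\beta\le2\alpha$ with $N_W(t)>0$, we get $N_W(t)<(1-\delta)nt/\alpha\le|W|t/\beta$. So $W$ is not rejected at level $\beta$, and $s_\beta(p,S)\le s_\alpha(p,S)+\delta v+1$. By Theorems \ref{thm env} and \ref{thm main}, $D(p,S)\le s_\alpha(p,S)+\delta v+r+1$. This proves the upper bound.

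For the examples, note that (\ref{eq section}) gives the part of $G(b)$ with $x_1\le b_1$ the volume $b_1\vol(b_2,\dots,b_n)$. In the notation of Lemma \ref{lem cross}, Theorem \ref{thm ineq} can therefore be written as
\begin{equation}\label{eq alt}
\Psi(b)=\frac{nb_1}{\E\{\mathbf N(b_1)\mid\bu\in G(b)\}}.
\end{equation}
Let $K\ge1$, $r=\lceil\sqrt K/4\rceil-1$, $m$ large, and $t=\alpha(K+\sqrt K/4)/m$. Let $p$ have $K+r$ entries equal to $t$, $K$ entries equal to $2t$, and all others equal to 1. Put $S=\{i\colon p_i<1\}$. The Simes test does not reject $I$, so $s_\alpha(p,S)=0$ and $v=2K+r\le9K/4$.

If $|S\setminus V|\le r$, then $\Psi(p_V)\le\Psi(b)$, where $b$ has length $|V|$ and consists of $K$ entries $t$, $K$ entries $2t$, and ones. Given $\bu\in G(b)$ and $\mathbf N(2t)=L\ge2K$, the count $\mathbf N(t)$ is binomial $(L,1/2)$, conditioned to be at least $K$. Its mean is at least
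\[
K+\E\{\mathrm{Bin}(2K,1/2)-K\}_+=K+\frac K2\binom{2K}K4^{-K}\ge K+\frac{\sqrt K}4.
\]
By (\ref{eq alt}), $\Psi(p_V)\le\alpha$. Hence $D(p,S)\ge r+1\ge\sqrt v/6$, and $\zeta\to1$ as $m\to\infty$. \qed

\subsection*{Proof of Theorem \ref{thm ind}}

The local test is nonincreasing, so it suffices to check its level for independent uniforms. Almost surely, a rejection implies $\mathbf N(t)>A_j+(1+2^{-j})nt$ for some $j$ and $t$. By (\ref{eq up}), this has probability at most $\sum_{j\ge0}\alpha/\{(j+1)(j+2)\}=\alpha$. So $d^*$ is valid.

Put $L=\log\{(2+\log_2v)^2/\alpha\}>2$. If $v\le4L$, the claim follows from $d(p,S)-d^*(p,S)\le v\le2\sqrt{vL}$. Otherwise choose $j\ge0$ such that $\epsilon=2^{-j}$ satisfies $2\le\epsilon\sqrt{v/L}<4$. Then $j\le\log_2v$, so $A_j\le A$, where $A=2L/\epsilon$. Let
\[
\delta=\frac{3\epsilon+(5A+2)/v}{1-\lambda}.
\]
We have $3x+14/x\le15.5$ for $2\le x\le4$, and $\sqrt{vL}>3$. Therefore
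\begin{equation}\label{eq loss}
\delta v+2A+1\le\frac{3\epsilon v+14L/\epsilon+3}{1-\lambda}\le\frac{17\sqrt{vL}}{1-\lambda}.
\end{equation}
If $\delta\ge1$ the claim follows at once, so assume $\delta<1$, which implies $\epsilon<1$.

Choose $V$ that is not rejected and has $|S\cap V|=v$, and let $n=|V|\ge v$. Then $N_V(t)\le A+(1+\epsilon)nt$ for all $t$. Apply Lemma \ref{lem thin} with $a=2A$. It gives
\[
|W|\ge n\{1-\delta\lambda-\epsilon-(5A+2)/v\}=n(1-\delta+2\epsilon),
\]
so $(1-\epsilon)|W|\ge n(1-\delta+\epsilon)\ge(1-\delta)(1+\epsilon)n$. Consequently,
\[
N_W(t)\le\{(1-\epsilon)|W|t-A\}_+\qquad\text{for }t\le\lambda.
\]
Now use (\ref{eq down}) for $|W|$ uniforms, with $\rho=1-\epsilon$ and $r=A$. With probability at least $1-e^{-2L}>\alpha$, we have $\mathbf N(t)\ge N_W(t)$ for all $t\le\lambda$. If $\tilde p$ is $p$ with the entries above $\lambda$ replaced by 1, this says that $\Psi(\tilde p_W)>\alpha$. By Theorem \ref{thm env},
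\[
d(p,S)=d(\tilde p,S)\le|S\setminus W|\le d^*(p,S)+\delta v+2A+1,
\]
and (\ref{eq loss}) completes the proof. \qed

\subsection*{Proof of Proposition \ref{prop lower}}

Let $\boldsymbol\Pi$ be a Poisson process with rate 1.

\emph{Part 1.} For integers $1\le k\le\lambda m$, the procedure
\[
d^k(p,S)=\big(N_S(k/m)-\lfloor k+\sqrt{k/\alpha}\rfloor\big)_+
\]
is regular and $\lambda$-truncated, and it is valid by Chebyshev's inequality. Suppose that the upper limit is less than 1. By the law of the iterated logarithm, almost surely some $k$ has $\boldsymbol\Pi(k)-k-\sqrt{k/\alpha}>g(\boldsymbol\Pi(k))$. Choose $K$ such that this happens for some $k\le K$ with probability greater than $\alpha$.

Let all hypotheses be true, with independent uniform $p$-values, and put $\mathbf S_k=\{i\colon\bp_i\le k/m\}$. As $m\to\infty$, $(|\mathbf S_k|)_{k\le K}$ converges in total variation to $(\boldsymbol\Pi(k))_{k\le K}$. So for large $m$, with probability greater than $\alpha$, some $k$ has $d_m(\bp,\mathbf S_k)\ge d^k(\bp,\mathbf S_k)-g(|\mathbf S_k|)>0$. This contradicts validity.

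\emph{Part 2.} For $a=0,1$, let $\gamma_a$ solve $\Pb(\boldsymbol\Pi(\gamma_a)\le a)=\alpha$. Since $\gamma_0<\gamma_1$, the union of the two events $\{\boldsymbol\Pi(\gamma_a)\le a\}$ has probability greater than $\alpha$. For some $\delta>0$ this remains true with $\gamma_a'=\gamma_a/(1-2\delta)$ in place of $\gamma_a$. Take $m$ independent uniforms, with $m$ large. With probability greater than $\alpha$ there is an $a$ such that at most $a$ of them exceed $1-\gamma_a'/m$. By validity, $d_m(p,I)=0$ for some $p$ of this kind. For this $p$ and every $V$ with $|V|\ge(1-\delta)m$,
\[
\Psi(p_V)\le\Pb\big(\mathrm{Bin}(\lceil(1-\delta)m\rceil,\gamma_a'/m)\le a\big).
\]
The right-hand side tends to $\Pb(\boldsymbol\Pi((1-\delta)\gamma_a')\le a)<\alpha$. So $D(p,I)\ge\delta m$ for large $m$.

\emph{Part 3.} We use a construction in the style of Hommel (1983). Let $J=\lfloor2/\epsilon\rfloor+1$, $k_j=2^jk$, $m\ge k_J$ and $t_j=\epsilon\alpha k_j/m$. For each $j=1,\dots,J$, with probability $\epsilon\alpha/2$, give a uniform random set $S$ of size $k_j$ the $p$-value $t_j$, and all other indices the value 1. With the remaining probability, let all $p$-values be 1. Then $\Pb(\bp_i\le t_j)=(\epsilon\alpha/2)\sum_{l\le j}k_l/m\le t_j$, so all hypotheses may be taken to be true. The $J$ cases have total probability in $(\alpha,1]$, so $d_m(p,S)=0$ for one of their outcomes $(p,S)$. For this outcome, $|S\cap V|\ge\epsilon k_j$ implies $\Psi(p_V)\le mt_j/|S\cap V|\le\alpha$. Hence $D(p,S)\ge(1-\epsilon)|S|$. \qed

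\subsection*{Proof of Theorem \ref{thm adm}}

Suppose that $d\ge d_\phi$ is valid and that $d(p,S)>d_\phi(p,S)$. Choose $V$ with $\phi_V(p_V)=0$ and $|S\setminus V|=d_\phi(p,S)$. Then $V\ne\emptyset$. Let $\bx_V$ be any vector of null $p$-values from the model, and extend it by
\[
\bx_j=\{1-\phi_V(\bx_V)\}\,p_j,\qquad j\notin V.
\]
The new coordinates are nondecreasing functions of $\bx_V$, so $\bx$ belongs to the model, with $I_0=V$.

If $\phi_V(\bx_V)=1$, then every larger set contains a zero and is also rejected. So $d(\bx,V)\ge d_\phi(\bx,V)\ge1$, which is an error. If $\bx_V=p_V$, then $\bx=p$ and $d(\bx,S)>|S\setminus V|$, which is also an error. By validity of $d$, the point $p_V$ can therefore be added to the rejection region of $\phi_V$. This contradicts admissibility of $\phi_V$.

It remains to check the two tests. Suppose that the Bonferroni test does not reject $z\in[0,1]^n$. Choose $0<\eta\le\min(1-\alpha,\min_iz_i-\alpha/n)$. For each $i$, put mass $\alpha/n$ on the vector with $i$th entry $\alpha/n$ and ones elsewhere. Put mass $\eta$ on $z$, and the rest on $(1,\dots,1)$. These are valid null $p$-values, and the rejection region together with $z$ has probability at least $\alpha+\eta$.

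Suppose that the Simes test does not reject $z$, so that all $z_i>0$. Round independent uniforms upwards to the grid $\{\alpha/n,2\alpha/n,\dots,\alpha,z_1,\dots,z_n,1\}$. The resulting $p$-values are valid and independent, and hence PRDS. Rounding does not change the decision of the Simes test, which therefore rejects with probability exactly $\alpha$, while $z$ has positive probability. \qed

\end{document}
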